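# Sharp extinction asymptotics for chemostat models in finite and infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite bacterial population in a chemostat is eventually washed out, even when the deterministic model predicts persistence. We determine how long this takes, up to a factor $1+o(1)$, for the mass-structured individual-based model whose growth and division rates are proportional to an increasing analytic function of the substrate. In a vessel of volume $n$, the extinction time is asymptotically exponential with rate $Cn^{\theta}(\log n)^{\theta'}e^{-nA}$.

No assumption is made on the most likely paths to extinction. The prefactor is $C\sqrt n$ exactly when these paths are non-degenerate. We also prove that the quasi-stationary distributions with finite mean are asymptotically Gaussian. For the Crump–Young model, this confirms a numerical observation of Cloez and Fritsch.

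**Mathematics Subject Classification:** 60F10, 60F05, 60J80, 60J25, 92D25.

## 1. Introduction

A chemostat is a vessel in which bacteria feed on a substrate supplied at a constant rate, while the mixture flows out at the same rate. In the classical deterministic models, the population settles at a positive equilibrium when the dilution is not too strong (Smith and Waltman, 1995). Stochastic models behave differently. In the birth and death model of Crump and O'Young (1979), and in the mass-structured model of Campillo and Fritsch (2015), the population stays near this equilibrium for a very long time and then disappears.

Cloez and Fritsch (2017) proved a central limit theorem for both models on bounded time intervals. They observed numerically that the quasi-stationary distribution of the Crump–Young model is close to the invariant law of the Gaussian limit. They presented their work as a first step towards a description like the one of Chazottes, Collet and Méléard (2016) for the logistic process, which consists of an equivalent of the mean extinction time and a Gaussian approximation of the quasi-stationary law. For a fixed volume, quasi-stationarity of the Crump–Young model was studied by Collet et al. (2013) and Cloez and Fritsch (2022).

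The sharp results of Chazottes et al. (2016), and those of Hou, Yan and Zhou (2026), concern one-dimensional chains, which are reversible. For several types, Chazottes et al. (2019) bound the mean extinction time between two exponentials. For structured populations, the estimates we know of are also on the exponential scale (Tran, 2008; Hamza, Jagers and Klebaner, 2016; Bansaye, de la Salle and Raoul, 2026). Prefactors are predicted by the formal WKB method (Assaf and Meerson, 2017; Clancy, 2024). For non-reversible elliptic diffusions in finite dimension, the prediction of Bouchet and Reygner (2016) was recently proved by Nectoux (2026), assuming a smooth potential adapted to the drift. Degenerate prefactors have been studied for gradient diffusions (Berglund and Gentz, 2010; Wang and Zhu, 2026).

Here we obtain both the equivalent of the extinction time and the Gaussian limit, directly for the mass-structured model. This process is measure-valued and non-reversible, its substrate component carries no noise, and all its noise vanishes at extinction. To our knowledge, this is the first equivalent of the extinction time for a mass-structured population with competition. We assume neither a smooth quasi-potential, nor uniqueness or non-degeneracy of the optimal paths.

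The proof rests on the fact that cells interact only through one scalar function, the substrate path. We localize this path as in Freidlin and Wentzell (2012), and then pin finitely many of its averages by a Gaussian weight. This reduces the problem, on the whole time axis, to a Laplace integral in finite dimension with an analytic phase. The reduction is inspired by Bolthausen's (1986, 1987) Laplace method for independent variables and by the collective coordinates of the physics literature.

The results are stated below. Section 2 studies the most likely paths to extinction. Section 3 computes their contribution and proves the theorems. Section 4 checks the assumptions for the mass-structured model and discusses the results.

### Main results

Each cell has a type in a compact metric space $E$. The population is $\nu_t=\sum_i\delta_{X^i_t}$, and $\bar\nu_t=\nu_t/n$. When the substrate concentration is $s$, a cell of type $x$

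- follows a semiflow $(\phi_t)$ on $E$, run at speed $\mu(s)$;
- is replaced by two cells of types $x_1,x_2$ at rate $\mu(s)B(x;dx_1,dx_2)$;
- is removed at rate $D>0$.

The substrate satisfies
$$\dot S_t=D(s_{\rm in}-S_t)-\mu(S_t)\,\bar\nu_t(g),\qquad S_0\in[0,s_{\rm in}].$$
We denote by $T_n$ the extinction time.

For a function $G(x,x_1,x_2)$, let $BG(x)$ be its integral against $B(x;\cdot)$. Set
$$b=B1,\qquad \Delta f=f(x_1)+f(x_2)-f(x),\qquad f\otimes f=f(x_1)f(x_2),$$
and let $\mathcal Df(t,x)=\frac{d}{du}f(t+u,\phi_ux)|_{u=0+}$. A *test function* is a continuous $f$ such that $\mathcal Df$ is continuous. The *free family* is the branching process obtained with $\mu\equiv1$ and no removal. Its mean semigroup is $M_tf(x)=\mathbf E_x[\nu_t(f)]$, and $\alpha=\lim t^{-1}\log\|M_t1\|$, where $\|\cdot\|$ is the supremum norm.

**Assumptions 1.1.**

1. The semiflow is continuous, $B$ is a finite, symmetric and weakly continuous kernel, and $g\ge0$ is continuous.
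2. There are a probability $\rho$ with $\rho(g)>0$ and constants $t_1,k_1,c>0$ such that, for all $x$, $t$ and bounded $f\ge0$,
$$\text{(a) }\ \mathbf E_x[\nu_{t_1}(f);\,\nu_{t_1}(1)\le k_1]\ge c\rho(f),\qquad \text{(b) }\ cB(f\otimes f)(x)\le\|f\|\rho(f),$$
$$\text{(c) }\ cM_t1(x)\le\rho(M_t1),\qquad \text{(d) }\ \int_0^{t_1}b(\phi_ux)\,du\ge c.$$
3. There is a time-independent test function $m>0$ with $\mathcal Dm+B\Delta m\le g$.
4. The function $\mu$ is real analytic near $[0,s_{\rm in}]$, $\mu(0)=0$, $\mu'>0$ on $(0,s_{\rm in}]$, and $\alpha\mu(s_{\rm in})>D$.

The last inequality says that the deterministic population persists. Monod kinetics is allowed. There are two main examples.

*The Crump–Young model* is the case where $E$ is a point, $b=1$ and $g>0$.

*The mass-structured model* has growth speed $\mu(s)g(x)$ and division rate $\mu(s)b(x)$. A mother of mass $x$ gives a random fraction of $x$ to one daughter and the rest to the other. The fraction has a symmetric density on $[\mathsf a,1-\mathsf a]$, bounded above and below, with $0<\mathsf a<1/2$. We take $E=[\mathsf a x_d,M]$ with $0<x_d<M$. The function $g$ is $C^1$ and vanishes only at $M$. The function $b$ is continuous and is positive exactly on $(x_d,M]$. Section 4.1 shows that items 1–3 hold.

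Set
$$\kappa(s)=D/\mu(s),\qquad F(s)=\kappa(s)(s_{\rm in}-s).$$
The deterministic model has a unique positive equilibrium $z^*=(\xi^*,s^*)$, described in Section 2.1. Let $w_\infty(x)$ be the probability that the family of a cell $x$ dies out when the substrate is held at $s_{\rm in}$. Consider the Hamiltonian system of the WKB method, for finite measures $\xi_t$, functions $p_t\in C(E)$ and scalars $\sigma_t,q_t$:
$$
\begin{cases}
\frac{d}{dt}\xi(f)=\xi\big(\mathcal Df+B(e^{\Delta p}\Delta f)-\kappa(\sigma)e^{-p}f\big)&\text{for all test functions }f,\\
\dot\sigma=F(\sigma)-\xi(g),\\
-\mathcal Dp=B(e^{\Delta p}-1)+\kappa(\sigma)(e^{-p}-1)-qg,\\
-\dot q=F'(\sigma)q+\kappa'(\sigma)\,\xi(e^{-p}-1).
\end{cases}\tag{1.1}
$$
A *connection* is a solution on $\mathbb R$ that converges exponentially fast, in total variation and supremum norms, to $(\xi^*,s^*,0,0)$ at $-\infty$ and to $(0,s_{\rm in},\log w_\infty,0)$ at $+\infty$. Its *action* is $-\int_{\mathbb R}q_t\,\xi_t(g)\,dt$. An *instanton* is a connection of minimal action. It is *non-degenerate* if the bounded solutions of the linearized system form a space of dimension one. Time translation always provides one dimension.

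**Theorem 1.2 (Extinction time).** *Under Assumptions 1.1, instantons exist and their action $A$ is positive. There exist $C>0$, a rational number $\theta$ and an integer $\theta'\ge0$ such that, with*
$$\Lambda_n=C\,n^{\theta}(\log n)^{\theta'}e^{-nA},$$
*the following holds. For all initial states such that $\bar\nu_0(1)$ stays in a compact subset of $(0,\infty)$, the variable $\Lambda_nT_n$ converges, in law and with all its moments, to an exponential variable of mean one.*

*If all instantons are non-degenerate, then $(\theta,\theta')=(1/2,0)$, so that*
$$\mathbb E[T_n]\sim\frac{e^{nA}}{C\sqrt n}.$$
*Otherwise $\theta\ge2/3$.*

A formula for $C$ in the non-degenerate case is given in Remark 4.1.

A *quasi-stationary distribution* (QSD) is a law on the non-extinct states that is invariant for the process conditioned on survival. Under a QSD, $T_n$ is exponential. Its parameter is called the extinction rate.

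**Theorem 1.3 (Quasi-stationary fluctuations).** *Under Assumptions 1.1, for large $n$ there is a QSD under which the number of cells has finite mean. Let $(\Pi_n)$ be any sequence of such QSDs. Its extinction rate is equivalent to $\Lambda_n$. For $f\in C(E)$ and $a\in\mathbb R$, the law under $\Pi_n$ of*
$$\sqrt n\,\big((\bar\nu-\xi^*)(f)+a(S-s^*)\big)$$
*converges to the centred Gaussian law with variance $\int_{-\infty}^0\xi^*\big(B((\Delta f_t)^2)+\alpha f_t^2\big)\,dt$, where $(f_0,a_0)=(f,a)$ and*
$$-\mathcal Df_t=B\Delta f_t-\alpha f_t-a_tg,\qquad-\dot a_t=F'(s^*)a_t-\kappa'(s^*)\xi^*(f_t).$$

This Gaussian law is the invariant law of the linear fluctuation equation of Cloez and Fritsch (2017) at equilibrium. For the Crump–Young model, the QSD of Cloez and Fritsch (2022, Theorem 2.2) has finite mean and is the long-time limit of the conditioned process. Hence, conditionally on survival, the limits $n\to\infty$ and $t\to\infty$ of the fluctuations can be exchanged.

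## 2. Most likely paths to extinction

### 2.1. Functional notations

Unless we say *real time*, time is measured by the clock $\int\mu(S)\,dt$. In this clock, cells move and divide as in the free family, they are removed at rate $\kappa(S)$, and $\dot S=F(S)-\bar\nu(g)$. We have
$$\kappa'<0,\qquad \kappa\ge\kappa_\infty:=\kappa(s_{\rm in}),\qquad F'\le-\kappa_\infty,\qquad\kappa_\infty<\alpha.$$
The extinction time in this clock is $\mathcal T$. The letters $c,C$ denote positive constants independent of $n$, which may change from line to line.

Conditions (a) and (c) imply the generalized Doeblin conditions of Champagnat and Villemonais (2016). By Bansaye, Cloez and Gabriel (2020, Section 3), there are a probability $\pi$, a function $h>0$ with $\pi(h)=1$, and $\gamma_0>0$ such that
$$\|e^{-\alpha t}M_tf-\pi(f)h\|\le Ce^{-\gamma_0t}\|f\|.\tag{2.1}$$
The function $h$ is continuous, as a uniform limit, and (a) gives $\pi\ge c\rho$. The equilibrium is defined by $\kappa(s^*)=\alpha$ and $\xi^*=F(s^*)\pi/\pi(g)$.

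Write $Z=(\bar\nu,S)$. For $z=(\xi,s)$, set $|z|=\xi(1)$ and $V(z)=\xi(m)+s$. We fix a metric for the weak topology that dominates the differences of $|z|$ and of $s$. The closed ball of radius $\delta$ about $z^*$ is $O_\delta$. For large $R$, let
$$\mathcal X=\{V\le R,\ s_R\le s\le s_{\rm in}\},$$
where $s_R>0$ is so small that $F(s_R)>2R\|g\|/\min m$. This set is compact, and it can only be left through $V=R$.

All linear equations below are bounded perturbations of the transport along $\phi$, and are understood in integrated form. We often use the following consequence of Gronwall's lemma. If the perturbation converges in operator norm, at one end of the time axis, to that of an exponentially stable equation, then the equation is exponentially stable on that half-line.

A *trajectory* is a path $z=(\xi,\sigma)$, together with controls $u^+_t(x,x_1,x_2)\ge0$ and $u^-_t(x)\ge0$, such that
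$$\tfrac{d}{dt}\xi(f)=\xi\big(\mathcal Df+B(u^+\Delta f)-\kappa(\sigma)u^-f\big),\qquad\dot\sigma=F(\sigma)-\xi(g).\tag{2.2}$$
With $\psi(u)=u\log u-u+1$, its *cost* is
$$I=\int\xi\big(B\psi(u^+)+\kappa(\sigma)\psi(u^-)\big)\,dt.$$
Since $\psi(u)\ge uy-(e^y-1)$, every test function $p$ satisfies
$$I_{[t,t']}\ge\xi_{t'}(p_{t'})-\xi_t(p_t)-\int_t^{t'}\xi\big(\mathcal Dp+B(e^{\Delta p}-1)+\kappa(\sigma)(e^{-p}-1)\big).\tag{2.3}$$
Equality holds if and only if $u^+=e^{\Delta p}$ and $u^-=e^{-p}$ almost everywhere. We then say that the trajectory is *tilted by $p$*. The equation for $\sigma$ is not used in (2.3).

### 2.2. Martingale properties

For a test function $p$ and a Lipschitz function $q$, the process
$$\exp\Big\{\nu_t(p_t)+nq_tS_t-n\int^t\Big[\bar\nu\big(\mathcal Dp+B(e^{\Delta p}-1)+\kappa(S)(e^{-p}-1)-qg\big)+\dot qS+qF(S)\Big]\Big\}\tag{2.4}$$
is a martingale up to the exit from $\mathcal X$. Once normalized, it is the density of the law under which division rates are multiplied by $e^{\Delta p}$ and removal rates by $e^{-p}$.

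**Lemma 2.1 (Bounds on the mass).** *There is $\vartheta>0$ such that the following holds for $5s_{\rm in}\le R_0<R$. A trajectory from $\{V\le R_0\}$ to $\{V\ge R\}$ costs at least $\vartheta(R-R_0)$. From $\mathcal X\cap\{V\le R_0\}$, the process leaves $\mathcal X$ before time $t$ with probability at most $C_Rn(1+t)e^{-n\vartheta(R-R_0)}$. Moreover, in real time,*
$$\mathbb E[V(Z_t)]\le s_{\rm in}+e^{-Dt}V(Z_0).\tag{2.5}$$

*Proof.* Take $p=\vartheta m$ and $q=\vartheta$, with $\vartheta$ small. By Assumption 1.1(3), the square bracket in (2.4) is at most $\vartheta\kappa(S)(s_{\rm in}-\bar\nu(m)/4)$. This is nonpositive when $V\ge5s_{\rm in}$. The first claim follows from (2.3), applied after the last visit to $\{V\le R_0\}$. The second follows from Dynkin's formula for $e^{n\vartheta V}$. Finally, the drift of $V$ in real time is at most $D(s_{\rm in}-V)$. ∎

**Lemma 2.2 (Large deviation upper bound).** *Fix $T,a\ge0$.*

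*(i) The trajectories in $\mathcal X$ of duration at most $T$ and cost at most $a$ form a compact set for uniform convergence.*

*(ii) Let $G_n$ be events on which $Z$ stays in $\mathcal X$ up to a stopping time bounded by $T$. The initial states are arbitrary. If $\mathbb P(G_n)\ge e^{-na}$ for infinitely many $n$, then some trajectory of cost at most $a$ is a uniform limit, along a subsequence, of stopped sample paths from $G_n$.*

*Proof.* Let $\mathbf J^+_n$ and $\mathbf J^-_n$ be the counting measures of the divisions $(t,x,x_1,x_2)$ and removals $(t,x)$ before the stopping time, divided by $n$. Their masses are bounded outside an event of probability $e^{-n(a+1)}$. The initial state, the stopping time and $\mathbf J_n^\pm$ then lie in a compact space. This space has a point whose every neighbourhood, intersected with $G_n$, has probability at least $e^{-n(a+o(1))}$ along a subsequence.

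For $f\in C(E)$,
$$\bar\nu_t(f)=\bar\nu_0(f\circ\phi_t)+\int_{u\le t}\Delta(f\circ\phi_{t-u})\,d\mathbf J_n^+-\int_{u\le t}f\circ\phi_{t-u}\,d\mathbf J_n^-.$$
So convergence to that point forces $\bar\nu_t$ to converge for almost every $t$, and $S$ to converge uniformly. Call the limits $\xi$ and $\sigma$. For continuous $G^\pm$, the variable
$$\exp n\Big\{\mathbf J_n^+(G^+)+\mathbf J_n^-(G^-)-\int\bar\nu\big(B(e^{G^+}-1)+\kappa(S)(e^{G^-}-1)\big)dt\Big\}\tag{2.6}$$
has mean at most one. Hence the expression in braces is at most $a$ at the limit point.

Take the supremum over $G^\pm$. By the variational formula for entropy, the limiting jump measures have densities $u^\pm$ of cost at most $a$. In particular they have no atoms in time, so the paths converge uniformly. This proves (ii). The same compactness argument, without probabilities, proves (i). ∎

### 2.3. Preliminary estimates

With $w=e^p$ and $v=1-w$, the third equation of (1.1) takes the equivalent forms
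$$-\mathcal Dw=B(w\otimes w)-bw+\kappa(1-w)-qgw,\qquad-\mathcal Dv=B\Delta v-\kappa v-B(v\otimes v)+qgw.\tag{2.7}$$
By decomposition at the first jump and uniqueness, a bounded nonnegative solution satisfies
$$w_u(x)=\mathbb E_{u,x}\Big[e^{-\int_u^tq\,\nu(g)}\prod_iw_t(X^i_t)\Big],\qquad u\le t.\tag{2.8}$$
Here the family of $x$ is subject to the deterministic removal rate $\kappa(\sigma_\cdot)$.

**Lemma 2.3 (The two equilibria).**

*(i) Trajectories of zero cost converge to $z^*$, uniformly for initial states in a compact subset of $\mathcal X\cap\{|z|>0\}$.*

*(ii) Their linearization at $z^*$ is exponentially stable.*

*(iii) The function $w_\infty$ is continuous, with values in $(0,1)$. For $\kappa=\kappa_\infty$ and $q=0$, the linearization of (2.7) at $w_\infty$ is exponentially stable backward in time.*

*Proof.* (i) We use the classical reduction to a planar system (Smith and Waltman, 1995, Chapter 9). We have $\xi_t=e^{-\int_0^t\kappa(\sigma)}\xi_0M_t$. So $y=\xi(h)$ satisfies $\dot y=(\alpha-\kappa(\sigma))y$, and $\xi_t=y_t(\pi+O(e^{-\gamma_0t}))$. With $y^*=\xi^*(h)$,
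$$\frac d{dt}\Big[\pi(g)(y-y^*\log y)+\int_{s^*}^\sigma(\alpha-\kappa)\Big]=(\alpha-\kappa(\sigma))(F(\sigma)-F(s^*))+O(e^{-\gamma_0t}).$$
The product on the right is negative unless $\sigma=s^*$. Hence $y$ is uniformly bounded below. Any limit of such trajectories, shifted by times tending to infinity, is a complete bounded orbit of the planar system without the error term. By LaSalle's principle, it is the equilibrium.

(ii) By (2.1), the component of $\delta\xi$ that vanishes on $h$ decays exponentially. The pair $(\delta y,\delta\sigma)$ is driven by a matrix with trace $F'(s^*)<0$ and determinant $-\kappa'(s^*)y^*\pi(g)>0$.

(iii) A cell may be removed before it divides, so $w_\infty\ge c$. Since $\alpha>\kappa_\infty$, the function $1-\epsilon h$ is a supersolution of (2.7) for small $\epsilon$. Hence $v_\infty=1-w_\infty\ge\epsilon h$.

The linearized semigroup is positive, and its generator maps $v_\infty$ to $-B(v_\infty\otimes v_\infty)\le-cb$. By (d), at time $t_1$ it maps $v_\infty$ below $(1-c)v_\infty$. This gives stability. The difference between $w_\infty$ and the probability of extinction by time $t$ is nonnegative and dominated by this semigroup. It therefore tends to zero uniformly, and $w_\infty$ is continuous. ∎

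Let $a(\delta)$ be the infimum of the costs of trajectories from $O_\delta$ to $\{|z|\le\delta\}$, and set
$$A=\lim_{\delta\downarrow0}a(\delta).$$
Taking $u^+=1$ and $u^-$ a large constant shows that $A<\infty$. Proposition 2.6 will identify $A$ with the minimal action. Given $R_0\ge5s_{\rm in}$, we now fix $R=R_0+1+(A+2)/\vartheta$.

**Lemma 2.4 (Cost of deviations).**

*(i) For small $\epsilon>0$, there are $c,\delta>0$ such that a trajectory in $\mathcal X$ costs at least $c$ if it goes from $O_\delta$ to the complement of $O_\epsilon$, or from $\{|z|\ge\epsilon\}$ to $\{|z|\le\delta\}$.*

*(ii) For $\delta>0$, there is $T$ such that a trajectory in $\mathcal X\cap\{|z|\ge\delta\}$ that avoids $O_\delta$ at times $1,\dots,T$ costs more than $A+2$.*

*Proof.* By Lemma 2.2(i), a trajectory of small cost stays close to one of zero cost during any fixed time. By Lemma 2.3(i) and continuous dependence, we can choose $\delta$ and $T$ such that the zero-cost trajectories from $O_\delta$ stay in $O_{\epsilon/2}$ and lie in $O_{\delta/2}$ at time $T$. Those of small cost then stay in $O_\epsilon$ and return to $O_\delta$ at time $T$, and we iterate.

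In the same way, trajectories of small cost from $\{|z|\ge\epsilon\}$ keep a mass bounded below and return to that set at a fixed time. For (ii), each sufficiently long window costs at least a positive constant. ∎

### 2.4. Existence and regularity of the instantons

An *optimal path* is a trajectory on $\mathbb R$, of cost $A$, with $z_t\to z^*$ at $-\infty$ and $|z_t|\to0$ at $+\infty$. Let $\mathcal I$ be the set of optimal paths normalized by $|z_t|\ge|z_0|=|z^*|/2$ for $t\le0$.

**Lemma 2.5 (Compactness).** *We have $A>0$. The set $\mathcal I$ is nonempty and compact for uniform convergence on $\mathbb R$. For $\epsilon>0$, there are $c,\delta>0$ with the following property. Every trajectory from $O_\delta$ to $\{|z|\le\delta\}$ of cost at most $A+c$ stays within $\epsilon$ of $z_{\cdot-t_*}$, for some $z\in\mathcal I$ and some $t_*$ in its time interval.*

*Proof.* Lemma 2.4(i) gives $A>0$. Consider trajectories $z^j$ from $O_{\delta_j}$ to $\{|z|\le\delta_j\}$, with $\delta_j\to0$ and costs tending to $A$. They lie in $\mathcal X$ by Lemma 2.1. Place the time origin at the first visit to mass $|z^*|/2$. A subsequence converges locally uniformly to a trajectory $z$ of cost at most $A$. If its time interval has a finite end, extend it with zero cost.

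By Lemma 2.4(ii), $z$ visits each $O_\delta$ at arbitrarily negative times. Lemma 2.4(i) then gives $z_{-\infty}=z^*$. Suppose that $\liminf_{t\to\infty}|z_t|>0$. Then $z$ also visits each $O_\delta$ at arbitrarily late times. The paths $z^j$ would pay a fixed amount $c$ before time $0$ and at least $a(2\delta)$ afterwards. For small $\delta$, this exceeds $A$, a contradiction.

So $\liminf_{t\to\infty}|z_t|=0$, and $z$ has cost exactly $A$. By lower semicontinuity, the cost of $z^j$ outside $[-T,T]$ is then small for large $T$ and $j$. By Lemma 2.4(i), $z^j$ is close to $z^*$ before $-T$ and has small mass after $T$. Since $F'\le-\kappa_\infty$, its substrate then approaches and stays near $s_{\rm in}$. Thus $z\in\mathcal I$ and the convergence is uniform. The same argument applies to a sequence in $\mathcal I$. ∎

The controls of an optimal path are a priori only of finite entropy. The next result shows that they are bounded.

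**Proposition 2.6 (Optimal paths are instantons).** *The number $A$ is the minimal action of a connection. The optimal paths are exactly the components $(\xi,\sigma)$ of the instantons.*

*Proof.* By the equality case of (2.3), the action of a connection equals its cost, which is at least $A$. It remains to extend an optimal path $z$ to a connection.

*Step 1: The multiplier $q$.* Apply (2.3) with $p=-\epsilon h$ near $+\infty$, where $\alpha-\kappa(\sigma)\ge c$. For small $\epsilon$, this gives $\int_0^\infty|z_t|\,dt<\infty$. We also have $|u-1|\le\epsilon+C_\epsilon\psi(u)$ for all $\epsilon>0$. Hence
$$\int_t^{t+1}\xi\big(B|u^+-1|+|u^--1|\big)\to0\qquad(t\to\pm\infty),$$
and $\xi(u^-)$ is integrable at $+\infty$. Duhamel's formula and (2.1) now show that $\xi_t\to\xi^*$ in total variation at $-\infty$.

Let $q$ be the bounded solution of
$$-\dot q=F'(\sigma)q+\kappa'(\sigma)\,\xi(u^--1).$$
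It is continuous and tends to zero at both ends.

*Step 2: A convex problem.* A *frozen trajectory* on $[t,\infty)$ is a solution of the first equation of (2.2), started from $\xi_t$, in which $\sigma$ is the substrate of the optimal path. We require a finite cost, and a mass that is integrable and tends to zero. We claim that $z$ minimizes
$$\mathcal J_t=I_{[t,\infty)}+\int_t^\infty q\,\xi(g)$$
among frozen trajectories.

Let $\tilde\xi$ be one, with cost $\tilde I$. Mix its population and jump measures with those of $z$, with weights $\epsilon$ and $1-\epsilon$, and solve the substrate equation for the mixture. This gives a true trajectory with substrate $\sigma+\epsilon\,\delta\sigma+O(\epsilon^2)$, uniformly in time, where
$$\delta\dot\sigma=F'(\sigma)\delta\sigma-(\tilde\xi-\xi)(g),\qquad\delta\sigma_t=0.$$
The frozen cost is convex in the population and jump measures. For fixed measures, the derivative of the cost density with respect to $\kappa$ is $\xi(1-u^-)$. Optimality of $z$ therefore gives
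$$0\le\tilde I-I_{[t,\infty)}+\int_t^\infty\kappa'(\sigma)\,\xi(1-u^-)\,\delta\sigma=\tilde I-I_{[t,\infty)}+\int_t^\infty q\,(\tilde\xi-\xi)(g).$$
The last equality is an integration by parts. This proves the claim.

*Step 3: The function $w$ does not blow up.* By Lemma 2.3(iii) and a contraction argument, (2.7) has a solution near $+\infty$ that tends to $w_\infty$. Extend it backward to a maximal interval $(t_0,\infty)$. Considering early removal in (2.8) gives $w\ge c$.

For $t>t_0$, the frozen trajectory tilted by $\log w$ decays exponentially, by Lemma 2.3(iii). By (2.3), it is the unique minimizer of $\mathcal J_t$. Hence $z$ is tilted by $\log w$ on $(t_0,\infty)$.

Suppose that $t_0>-\infty$. By (b) and Gronwall's lemma, $\rho(w_t)$ is unbounded as $t\downarrow t_0$. Moreover, $\xi_u\ne0$ for $u\le t_0$. Otherwise the whole cost $A$ would be spent by time $u$. Then $\xi$ and $q$ would vanish after $u$, and $w$ would stay below $1$ there.

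Take $t>t_0$, and consider the family of a cell $x$ on $[t-t_1,t]$ in the frozen environment. Restrict its law to the event of no removal and at most $k_1$ cells. Weight it by the variable in (2.8), and normalize. By (a) and $w\ge c$, the normalizing constant is at least $c\rho(w_t)$.

Average the resulting population and jump measures over $\xi_{t-t_1}(dx)$. By the entropy inequality applied to (2.6), their frozen cost is at most the averaged relative entropy of the weighted laws. After time $t$, continue with the tilt $\log w$. Step 2 gives
$$\mathcal J_{t-t_1}(z)\le-|z_{t-t_1}|\log\big(c\rho(w_t)\big).$$
The left side stays bounded as $t\downarrow t_0$, a contradiction. So $t_0=-\infty$.

*Step 4: The limit at $-\infty$.* In this step $t\to-\infty$ and $v=1-w$. Since $u^-=1/w$ has finite cost and $\xi_t\to\xi^*$ in total variation,
$$\int_t^{t+1}\pi(|v_u|\wedge1)\,du\to0.\tag{2.9}$$
In (2.8), write the product as $\prod(w\wedge1)$ plus a nonnegative remainder. The first part is at least $1-\nu_t(v_t^+)$. When there are at most $k_1$ cells, the remainder is at least $c\,\nu_t(v_t^-)$. Condition (a) also holds at all times in $[t_1,t_1+1]$, with a smaller constant. Since $q\to0$, we get, for $0\le u\le t_1+1$,
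$$w_{t-u}\ge1-o(1)-M_uv_t^++c\,\mathbf 1_{u\ge t_1}\,\rho(v_t^-).$$

For $u\le1$, this gives $\pi(v_t^+)\le C\pi(v_{t+u}^+)+o(1)$. Averaging in $u$ and using (2.9), we obtain $\pi(v_t^+)\to0$. For $u\ge t_1$, it then gives
$$\big(c\rho(v_t^-)\big)\wedge1\le\pi(|v_{t-u}|\wedge1)+o(1).$$
Averaging again yields $\rho(|v_t|)\to0$.

By (b), the equation for $v$ now reads $-\mathcal Dv=B\Delta v-\alpha v+o(1)(1+\|v\|)$. For fixed $T$, Gronwall's lemma and (2.1) give
$$\|v_{t-T}-\pi(v_t)h\|\le\big(Ce^{-\gamma_0T}+o(1)\big)\|v_t\|+o(1).$$
Since $\rho(v_{t-T})\to0$, a bound of the same form holds for $|\pi(v_t)|$. For large $T$ we conclude that $\|v_{t-T}\|\le\frac12\|v_t\|+o(1)$. Hence $\|v_t\|\to0$.

*Step 5: Exponential convergence.* Near $-\infty$, the pair $(-v,q)$ solves a homogeneous linear system. Its coefficients converge in norm to those of the adjoint of the system in Lemma 2.3(ii). So it decays exponentially. The difference $z-z^*$ solves a stable linear system forced by $O(\|v\|)$, so it decays exponentially too. Near $+\infty$, $\xi$ decays exponentially. The same then follows, in this order, for $\sigma-s_{\rm in}$, $q$ and $w-w_\infty$. ∎

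### 2.5. Localization

Set $L=\lceil(\log n)^2\rceil$. In this subsection the process is killed when it leaves $\mathcal X$. By Lemma 2.1, this happens before time $e^{nA}$ with vanishing probability.

**Proposition 2.7 (How extinction occurs).** *Let $e^{nA/2}\le t_n\le e^{nA}$, and let the initial states lie in $\mathcal X\cap\{V\le R_0\}$.*

*(i) For $\epsilon>0$, the expected time spent outside $O_\epsilon$ before $t_n\wedge\mathcal T$ is $o(t_n)$. The same holds for the expected number of integer times outside $O_\epsilon$.*

*(ii) Suppose that $|Z_0|$ is bounded below. There is $\epsilon_n\to0$ such that, with probability tending to one, either $\mathcal T>t_n$, or there exist $t_*\in[2L,\mathcal T]$ and $(\xi,\sigma)\in\mathcal I$ with*
$$Z_t\in O_{\epsilon_n}\ \text{ on }[t_*-2L,t_*-L/2],\qquad|S_t-\sigma_{t-t_*}|\le\epsilon_n\ \text{ for all }t\ge t_*-2L.$$

*(iii) If $Z_0\to z^*$, then for each $\epsilon>0$ the process stays in $O_\epsilon$ during $[0,L]$ with probability tending to one.*

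*Proof.* Fix a small $\epsilon$ and a much smaller $\delta$. An integer $j$ is *calm* if $Z_j\in O_\delta$. An *excursion* runs from a calm time to the next one, or for ever if there is none.

By Lemmas 2.2 and 2.4(ii), there is $T$ such that spending a time $T$ in $\{|z|>\delta\}$ with no calm time has probability at most $e^{-n(A+1)}$. Up to this error, the events below are decided within time $T$. Lemmas 2.2, 2.4 and 2.5 therefore give a small $c>0$, depending on $\epsilon$ but not on $\delta$, such that for large $n$:

- (E1) an excursion leaves $O_\epsilon$ with probability at most $e^{-nc}$;
- (E2) from $\{|z|\ge\epsilon\}$, the mass falls to $\delta$ before a calm time with probability at most $e^{-nc}$;
- (E3) an excursion reaches mass $\delta$ with probability at most $e^{-n(A-c/2)}$;
- (E4) except with probability $e^{-n(A+c)}$, an excursion that reaches mass $\delta$ does so within time $T$, staying within $\epsilon$ of a translate of an element of $\mathcal I$.

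Claim (iii) follows from (E1).

If there are at most $\delta n$ cells, they are all removed within unit time with probability at least $e^{-C\delta n}$, where $C$ does not depend on $\delta$. From any state, the mean time until extinction, killing or a calm time is thus $O(e^{C\delta n})$. By (E1), the quantities in (i) are $O\big((1+t_ne^{-nc})e^{C\delta n}\big)$. This is $o(t_n)$ for small $\delta$.

In (ii), the first calm time is bounded with probability tending to one, by Lemmas 2.2 and 2.3(i). Let $J$ be the last calm time. By (E3), it exceeds the first one by $2L$ with probability tending to one. Sum (E1)–(E4) over the starting times of the excursions, using the strong Markov property. Outside an event of probability $O(t_nLe^{-n(A+c/2)})=o(1)$, the inequality $\mathcal T\le t_n$ then implies three facts:

- $Z\in O_\epsilon$ on $[J-2L,J]$, by (E1) and (E3);
- from time $J$, the process follows some $z_{\cdot-t_*}$ within $\epsilon$ until its mass reaches $\delta$, with $0\le t_*-J\le T$, by (E4);
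- afterwards its mass stays below $\epsilon$, by (E2) and (E3).

An optimal path spends at most $A-a(2\epsilon)$ before a visit to $O_{2\epsilon}$, and at most the same amount after a visit to $\{|z|\le2\epsilon\}$. By Lemma 2.4(i), it is close to $z^*$ before the former and has small mass after the latter. Since $F'\le-\kappa_\infty$, the paths $S$ and $\sigma_{\cdot-t_*}$ are uniformly close after $J-2L$, with an error tending to zero with $\epsilon$. A diagonal argument gives $\epsilon_n$. ∎

## 3. Sharp asymptotics

### 3.1. Linearization around an instanton

Fix an instanton $\mathbf x^0$. We consider nearby solutions $\mathbf x=(\xi,\sigma,p,q)$ of (1.1), with a source $y_t$ added to the right side of the last equation. Set $\omega=e^{-p}-1$.

For $u\le t$, let $U_{u,t}(f,a)=(f_u,a_u)$ be the solution, with terminal value $(f,a)$, of
$$-\mathcal Df=B(e^{\Delta p}\Delta f)-\kappa(\sigma)e^{-p}f-ag,\qquad-\dot a=F'(\sigma)a-\kappa'(\sigma)\xi(e^{-p}f).$$
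This is the adjoint of the linearized equation for $(\xi,\sigma)$. Let $P_{u,t}$ be the positive evolution defined by the first equation with $a=0$.

By Lemma 2.3, along $\mathbf x^0$ the evolution $U$ is exponentially stable on $\mathbb R$, and $P$ is exponentially stable on $\mathbb R_+$. Choose $\gamma>0$ such that $12\gamma$ is smaller than their rates, than the convergence rates of $\mathbf x^0$, and than $\kappa_\infty$.

We measure $\mathbf x-\mathbf x^0$ in the norm $\sup_te^{4\gamma|t|}\|\cdot\|$. Measures are normed by total variation and are required to be weakly continuous in time. On a small ball $\mathbb B$ about $\mathbf x^0$ we have, uniformly,
$$\|U_{u,t}\|+\mathbf 1_{u\ge0}\|P_{u,t}\|\le Ce^{-8\gamma(t-u)},$$
$$\|\xi_t\|\le Ce^{-4\gamma t^+},\qquad\|p_t\|\le Ce^{-4\gamma t^-},\qquad|q_t|\le Ce^{-4\gamma|t|}.\tag{3.1}$$

The covariance of the noise is the nonnegative form
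$$\langle N_tf,f\rangle=\xi_t\big(B(e^{\Delta p}(\Delta f)^2)+\kappa(\sigma)e^{-p}f^2\big).$$
For a deviation $(\eta,r)$ from $(\xi,\sigma)$, define
$$\mathcal R=\big(\kappa(\sigma+r)-\kappa(\sigma)\big)\eta(\omega)+\big(\kappa(\sigma+r)-\kappa(\sigma)-\kappa'(\sigma)r\big)\xi(\omega)+q\big(F(\sigma+r)-F(\sigma)-F'(\sigma)r\big).$$
Its quadratic part is
$$\mathcal Q=\kappa'(\sigma)\,r\,\eta(\omega)+\tfrac12\big(\kappa''(\sigma)\xi(\omega)+F''(\sigma)q\big)r^2.$$
For small $r$, both are bounded by $C(|r||\eta(\omega)|+e^{-4\gamma|t|}r^2)$. For any $\epsilon>0$, this is at most $\epsilon e^{\gamma|t|}\eta(\omega)^2+C_\epsilon e^{-\gamma|t|}r^2$.

All the deviations we consider satisfy $|\dot r|\le C|r|+|\eta(g)|$. This extra derivative allows us to control $r$ by finitely many averages. Choose $T$ such that $C_\epsilon e^{-\gamma T/2}\le\epsilon$. Cut $[-T,T]$ into $k$ equal intervals $I_i$, and set
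$$\Gamma r=\Big(\int_{I_i}r\Big)_{i\le k},\qquad\Gamma^*\zeta=\sum_i\zeta_i\mathbf 1_{I_i}.$$
Poincaré's inequality on each $I_i$ shows that, for large $k$ and $K$ and any set of times $\mathsf J$,
$$\int_{\mathsf J}|\mathcal R|\le K|\Gamma r|^2+\epsilon\,\Theta,\qquad\Theta=\int_{\mathsf J}e^{\gamma|t|}\eta(\omega)^2+\int e^{-\gamma|t|/2}\big(r^2+\eta(g)^2\big).\tag{3.2}$$
The same bound holds for $\mathcal Q$, with no smallness condition on $r$. Since $\sigma^0$ is not constant, we may also require $\Gamma\dot\sigma^0\ne0$.

Below, $\epsilon$ is fixed small in terms of constants that depend only on $\mathbb B$ and $R$. This fixes $k$, $K$ and $\Gamma$.

### 3.2. Gaussian estimates for the tilted process

Start the process at time $-L$ from states converging to $z^*$. Let $\mathbb Q$ be the law tilted by $p$, where $\mathbf x\in\mathbb B$ is a solution with some source. We allow $\mathbf x$ to depend on $n$, provided it converges in $\mathbb B$. Set $\eta=\bar\nu-\xi$ and $r=S-\sigma$. Let $\tau$ be the first time at which $Z\notin\mathcal X$ or $|r|>\epsilon_0$. Write $\|\cdot\|_\ell$ for the norm of $L^\ell(\mathbb Q)$.

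**Lemma 3.1 (Fluctuations up to extinction).** *There are $C,\beta>0$ and a stopping time $\varsigma\ge0$ such that the following holds for every small $\epsilon_0$ and for large $n$.*

*(i) For $t\ge-L/2$, $\ell\ge1$ and $\|f\|\le1$,*
$$\big\|(|\eta_t(f)|+|r_t|)\mathbf 1_{t<\tau}\big\|_\ell\le C\sqrt{\ell/n},\qquad\big\|\eta_t(f)\mathbf 1_{t<\tau\wedge\varsigma}\big\|_\ell\le Ce^{-\gamma t^+}\sqrt{\ell/n}.$$

*(ii) The variable $Y=\mathbf 1_{\varsigma<\tau}\big(ne^{-2\gamma\varsigma}+\int_\varsigma^\tau\nu_t(1)\,dt\big)$ satisfies $\mathbb E^{\mathbb Q}e^{\beta Y}\le C$.*

*(iii) We have $\mathbb Q(\tau\wedge\varsigma<\infty)\to0$, and $\sup_t|r_t|\to0$ in probability.*

*(iv) The finite-dimensional marginals of $\sqrt n(\eta,r)$ converge to those of a centred Gaussian process $(\hat\eta,\hat r)$. The variance of $\hat\eta_t(f)+a\hat r_t$ is $\int_{-\infty}^t\langle N_uf_u,f_u\rangle\,du$, where $(f_u,a_u)=U_{u,t}(f,a)$.*

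*Proof.* *Step 1: The last cells.* For $t\ge0$, set
$$G_t=\int_t^\infty e^{4\gamma(u-t)}P_{t,u}1\,du,\qquad X_t=\nu_t(G_t).$$
The function $G$ is bounded above and below. Before $\tau$, the drift of $X$ is
$$-4\gamma X-\nu(1)+O(\epsilon_0)\nu(1)\le-4\gamma X-\nu(1)/2.$$
The jumps of $X$ are bounded and occur at rate $O(\nu(1))$. Hence, up to $\tau$, the processes
$$e^{4\gamma t}X_t\qquad\text{and}\qquad\exp\Big(\beta_tX_t+\frac14\int_0^t\beta_u\nu_u(1)\,du\Big)\tag{3.3}$$
are supermartingales whenever $0\le\beta_t\le\beta_0$ and $\dot\beta\le4\gamma\beta$. Here $\beta_0$ is a small constant.

Let $\bar X_t=C_1ne^{-2\gamma t}$ with $C_1$ large, and $\varsigma=\inf\{t\ge0:X_t\ge\bar X_t\}$. Use (3.3) with $\beta_t=\beta_0e^{4\gamma(t-i-1)}$, and recall that $X_0\le Cn$. We get
$$\mathbb Q(\varsigma\in[i,i+1],\ \varsigma<\tau)\le\min\big(Ce^{-2\gamma i},\,e^{-c\bar X_i}\big).\tag{3.4}$$
By dominated convergence, $\mathbb Q(\varsigma<\tau)\to0$. Next use (3.3) after $\varsigma$, with $\beta_t=4\beta$. Since $X_\varsigma\le\bar X_\varsigma+C$,
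$$\mathbb E^{\mathbb Q}e^{\beta Y}\le C+C\sum_{i:\bar X_i\ge1}e^{(C\beta-c)\bar X_i}.$$
The sequence $\bar X_i$ is geometric, so this is bounded for small $\beta$. This proves (ii).

*Step 2: Moments.* With $(f_u,a_u)=U_{u,t}(f,a)$, we have for $t<\tau$
$$\eta_t(f)+ar_t=\eta_{-L}(f_{-L})+a_{-L}r_{-L}+\mathcal M_t+\int_{-L}^t\mathcal E_u\,du,\tag{3.5}$$
where
$$|\mathcal E_u|\le C|r_u|\big(|\eta_u(e^{-p_u}f_u)|+|r_u|(\|f_u\|+|a_u|)\big).$$
Let $\|f\|,|a|\le1$. The martingale $\mathcal M$ has jumps $O(1/n)$, and its bracket is at most $\frac Cn\int e^{-16\gamma(t-u)}\bar\nu_u(1)\,du$.

Let $\mathsf m(t)$ be the supremum over such $(f,a)$ of $\|(\eta_t(f)+ar_t)\mathbf 1_{t<\tau\wedge\varsigma}\|_\ell$. Before $\tau\wedge\varsigma$, we have $\bar\nu_u(1)\le Ce^{-2\gamma u^+}$. Bernstein's inequality for martingales and Minkowski's inequality give
$$\mathsf m(t)\le Ce^{-8\gamma(t+L)}+C\big(e^{-\gamma t^+}\sqrt{\ell/n}+\ell/n\big)+C\epsilon_0\int_{-L}^te^{-8\gamma(t-u)}\mathsf m(u)\,du.$$
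For small $\epsilon_0$ and $t\ge-L/2$, Gronwall's lemma yields $\mathsf m(t)\le C(e^{-\gamma t^+}\sqrt{\ell/n}+\ell/n)$.

Before $\tau\wedge\varsigma$ we also have $|\eta_t(f)|\le Ce^{-2\gamma t^+}$, and $\min(\ell/n,e^{-2\gamma t^+})\le e^{-\gamma t^+}\sqrt{\ell/n}$. This gives the second bound in (i). The first is proved in the same way, without $\varsigma$ and without the decaying factors.

*Step 3: Convergence.* On $[-L,-L/2]$, the total jump rates under $\mathbb P$ and $\mathbb Q$ differ by $O(ne^{-2\gamma L})$. So Proposition 2.7(iii) applies under $\mathbb Q$ on this interval.

On $[-L/2,L]$, use (i) on a grid of small fixed mesh. Between grid points, $r$ is Lipschitz and the number of divisions is dominated by a Poisson variable. After time $L$ and before $\varsigma$, both masses are $O(e^{-2\gamma L})$, so $r$ remains small. Together with (3.4), this proves (iii).

By (i), the error terms in (3.5) are $O(1/n)$ in $L^1$, and the brackets of $\sqrt n\mathcal M$ converge. The martingale central limit theorem (Ethier and Kurtz, 1986, Theorem 7.1.4) gives (iv). ∎

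Steps 2 and 3 also apply, for $t\le0$, to the constant solution $(z^*,0,0)$, for which $\mathbb Q=\mathbb P$. In that case the convergence in law of $\sqrt n(\eta_t(f)+ar_t)$ is uniform over $t\in[-L/4,0]$.

### 3.3. Reduction to finite dimension

**Lemma 3.2 (An analytic family).** *For $\zeta\in\mathbb R^k$ near $\zeta_0=\Gamma\sigma^0$, the system with source*
$$y=2K\Gamma^*(\zeta-\Gamma\sigma)\tag{3.6}$$
*has a unique solution $\mathbf x^\zeta$ near $\mathbf x^0$ in $\mathbb B$. It is analytic in $\zeta$, and so is*
$$\mathcal A(\zeta)=-\int q^\zeta\,\xi^\zeta(g)\,dt+K|\Gamma\sigma^\zeta-\zeta|^2.$$
*We have $\mathcal A\ge A$, with equality on a regular $C^1$ curve through $\zeta_0$. Along this curve, $\ker\nabla^2\mathcal A$ has the same dimension as the space of bounded solutions of (1.1) linearized at $\mathbf x^0$.*

*Proof.* Let $\mathcal U$ and $\mathcal U^*$ be the forward and backward Green operators of $U$ at $\mathbf x^0$. They integrate a source from $-\infty$ and from $+\infty$ respectively, and they are bounded for the weighted norm. Let $H_t$ be the Hessian of $\mathcal Q_t$, that is,
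$$H(\eta,r)=\big(\kappa'\omega\,r,\ \kappa'\eta(\omega)+(\kappa''\xi(\omega)+F''q)r\big).$$
Written with the Green operators, the system is an analytic fixed point equation in the weighted space. Its linearization is
$$(\eta,r)=\mathcal U(N\delta p,0),\qquad(\delta p,\delta q)=\mathcal U^*\big(H(\eta,r)+(0,\delta y)\big),\tag{3.7}$$
with $\delta y=-2K\Gamma^*\Gamma r$. To apply the analytic implicit function theorem, we show that this linear problem is invertible.

The operator $H\mathcal UN$ is compact. Indeed, it factors through the scalar functions $r$ and $\eta(\omega)$, which are equicontinuous on bounded time intervals. It also improves the exponential weight at both ends, because $N$ decays at $+\infty$ and $H$ decays at $-\infty$. The term $\delta y$ has finite rank. By the Fredholm alternative, it suffices to prove injectivity.

For a solution of (3.7), let $\mathsf e=\int\langle N\delta p,\delta p\rangle$. Duality gives
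$$\mathsf e=2\int\mathcal Q-2K|\Gamma r|^2.$$
The Cauchy–Schwarz inequality for $N$ and (3.1) give $\|\eta_t\|+|r_t|\le Ce^{-\gamma t^+}\sqrt{\mathsf e}$. By (3.2), $\mathsf e\le2\epsilon\Theta\le C\epsilon\,\mathsf e$. Since $\epsilon$ is small, $\mathsf e=0$, and the solution vanishes.

This gives the analytic family. The measures $\xi^\zeta_t$ are nonnegative, because they solve a positive linear equation with bounded evolution and converge in norm to $\xi^*$ at $-\infty$. So $(\xi^\zeta,\sigma^\zeta)$ is a trajectory from $z^*$ to zero mass. By (2.3), its cost is $-\int q^\zeta\xi^\zeta(g)$. Hence $\mathcal A\ge A$.

Small time translates of $\mathbf x^0$ are close to $\mathbf x^0$ in the weighted norm. This is clear for $\sigma,p,q$. For $\xi$, it follows by applying $\mathcal U$ to the equation for the difference. By uniqueness, these translates are the solutions $\mathbf x^\zeta$ with $\zeta=\Gamma\sigma^0_{\cdot+s}$. This is the required curve.

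Finally, let $\delta$ denote a derivative in $\zeta$. Pairing the equations for $\xi$ and $\delta p$, and then those for $q$ and $\delta\sigma$, gives
$$\int\delta q\,\xi(g)=\int\kappa'\xi(\omega)\,\delta\sigma,\qquad\int q\,\delta\xi(g)=-\int\big(\kappa'\xi(\omega)+y\big)\delta\sigma.$$
With (3.6), this yields $\nabla\mathcal A=2K(\zeta-\Gamma\sigma^\zeta)$. Thus $\delta\zeta\in\ker\nabla^2\mathcal A$ if and only if $\delta y=0$. In that case $\delta\mathbf x$ solves the linearization of (1.1), and $\delta\zeta=\Gamma\delta\sigma$.

Conversely, a bounded solution of that linearization satisfies (3.7) with $\delta y=0$. By the decay of $N$ and $H$, it lies in the weighted space. By invertibility, it is the derivative of $\mathbf x^\zeta$ in the direction $\Gamma\delta\sigma$. ∎

We use the following consequence of resolution of singularities (Arnold, Gusein-Zade and Varchenko, 1988, Chapter 7). *If $\mathcal A$ is real analytic with a local minimum at $\zeta_0$, there are a rational $\varrho\ge0$, an integer $\theta'\ge0$ and a neighbourhood of $\zeta_0$ such that*
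$$n^{\varrho}(\log n)^{-\theta'}\int G(\zeta)\,e^{-n(\mathcal A(\zeta)-\mathcal A(\zeta_0))}\,d\zeta\tag{3.8}$$
*converges for every smooth $G$ supported in that neighbourhood. The limit is positive if $G\ge0$ and $G(\zeta_0)>0$.* By monotonicity, this extends to continuous $G$.

Extend $S$ by $s^*$ before time $-L$, and give bounded functions on $\mathbb R$ the supremum norm.

**Proposition 3.3 (Contribution of one instanton).** *There are $\epsilon_1>0$, a rational $\theta$ and an integer $\theta'\ge0$ with the following property. Let $\chi\ge0$ be Lipschitz and supported within distance $\epsilon_1$ of $\sigma^0$, with $\chi(\sigma^0)>0$. There is $C_\chi>0$ such that, for any states at time $-L$ converging to $z^*$,*
$$\mathbb E\big[\chi(S);\ Z\text{ stays in }\mathcal X\big]\sim C_\chi\,n^\theta(\log n)^{\theta'}e^{-nA}.$$
*If $\mathbf x^0$ is non-degenerate, then $(\theta,\theta')=(1/2,0)$. Otherwise $\theta\ge2/3$.*

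*Proof.* *Step 1: Change of measure.* Tilt by $\mathbf x^\zeta$. By the equations for $p$ and $q$, the square bracket in (2.4) equals
$$\dot q\sigma+qF(\sigma)-yr+\mathcal R.$$
On $\{\tau=\infty\}$, extinction occurs almost surely under both laws, and the density is constant afterwards. The boundary terms vanish at $+\infty$ and are $O(ne^{-4\gamma L})$ at $-L$. After an integration by parts, we have on this event
$$\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(n\int q\,\xi(g)-n\int yr+n\int\mathcal R+o(1)\Big).\tag{3.9}$$

Take $\zeta$ close to $\zeta_0$ and $\epsilon_1$ small. Then $\chi(S)>0$ implies $\sup|r|\le\epsilon_0$. The source (3.6) cancels the linear term of $K|\Gamma S-\zeta|^2$. Hence
$$\mathbb E\big[\chi(S)e^{-nK|\Gamma S-\zeta|^2};\,Z\text{ stays in }\mathcal X\big]=e^{-n\mathcal A(\zeta)+o(1)}\,\mathbb E^{\mathbb Q}\big[\chi(S)e^{W_n};\,\tau=\infty\big],\tag{3.10}$$
where $W_n=n\int\mathcal R-nK|\Gamma r|^2$.

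*Step 2: The Gaussian limit.* On $\{\tau=\infty\}$, apply (3.2) before $\varsigma$. After $\varsigma$, use $|\mathcal R|\le C\epsilon_0(\bar\nu(1)+e^{-4\gamma t})$. This gives
$$W_n\le\epsilon\,n\Theta+C\epsilon_0Y.$$
Times before $-L/2$ contribute $o(1)$ to $n\Theta$. By Lemma 3.1(i) and (3.1), $\|n\Theta\,\mathbf 1_{\tau=\infty}\|_\ell\le C\ell$ for all $\ell\ge1$. With Lemma 3.1(ii) and the Cauchy–Schwarz inequality, we see that $\mathbb E^{\mathbb Q}[e^{2W_n};\tau=\infty]$ is bounded when $\epsilon$ and $\epsilon_0$ are small.

By Lemma 3.1(i) and (iii), replacing $\mathcal R$ by $\mathcal Q$ and stopping at $\tau\wedge\varsigma$ changes $W_n$ by $o(1)$ in probability. The moments of the resulting variable converge, by Fubini's theorem and Lemma 3.1(i) and (iv). The limiting variable has an exponential moment, so it is determined by its moments. Thus $W_n$ converges in law.

The last expectation in (3.10) therefore converges to $\chi(\sigma^\zeta)\,\mathsf c(\zeta)$, where
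$$\mathsf c(\zeta)=\mathbb E\exp\Big(\int\mathcal Q(\hat\eta,\hat r)\,dt-K|\Gamma\hat r|^2\Big)\in(0,\infty).\tag{3.11}$$
The argument applies along every sequence $\zeta_n\to\zeta$. So $\mathsf c$ is continuous and the convergence is locally uniform.

*Step 3: Integration in $\zeta$.* Insert the identity
$$1=(nK/\pi)^{k/2}\int_{\mathbb R^k}e^{-nK|\Gamma S-\zeta|^2}\,d\zeta$$
in the expectation of the statement. Let $G$ be a continuous cutoff with values in $[0,1]$ and small support, equal to $1$ within distance $2\delta$ of $\zeta_0$. Reduce $\epsilon_1$ so that $|\Gamma S-\zeta_0|\le\delta$ on the support of $\chi$.

On this support, for the tilt $\mathbf x^0$, we have $n\int|\mathcal R|\le C\epsilon_1(n+Y)$. By (3.9), the expectation of the statement is at most $Ce^{-nA+C\epsilon_1n}$. The part of the integral with weight $1-G$ is therefore $O(e^{-n(A+K\delta^2/2-C\epsilon_1)})$. This is negligible for small $\epsilon_1$. The remaining part is
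$$(nK/\pi)^{k/2}\int G(\zeta)\big(\chi(\sigma^\zeta)\mathsf c(\zeta)+o(1)\big)e^{-n\mathcal A(\zeta)}\,d\zeta.\tag{3.12}$$
Now (3.8) gives the equivalent, with $\theta=k/2-\varrho$.

To find $\theta$, integrate over parallel hyperplanes transversal to the curve of Lemma 3.2. If $\mathbf x^0$ is non-degenerate, the Hessian is positive definite on each of them. Then $\varrho=(k-1)/2$ and $\theta'=0$. Otherwise each hyperplane contains a null direction of the Hessian, and contributes at least $cn^{-(k-2)/2-1/3}$. Then $\theta\ge2/3$. ∎

### 3.4. Proof of Theorem 1.2

Existence of instantons and $A>0$ follow from Lemma 2.5 and Proposition 2.6.

*Step 1: A partition of unity.* The set of paths $\sigma_{\cdot+s}$, with $(\xi,\sigma)\in\mathcal I$ and $s\in[0,1]$, is compact. Cover it by finitely many balls, each centred at one of its points and of half the radius given by Proposition 3.3. We may assume that all radii are much smaller than $s_{\rm in}-s^*$. Let $\tilde\chi_i\ge0$ be Lipschitz, equal to $1$ on the $i$-th ball and supported in the doubled ball. Set
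$$\chi_i(S)=\frac{\tilde\chi_i(S)}{\max\big(1,\ \sum_{i'}\sum_{j\in\mathbb Z}\tilde\chi_{i'}(S_{\cdot+j})\big)}.$$

A path in the support of $\tilde\chi_i$ is near $s^*$ before time $-C$ and near $s_{\rm in}$ after time $C$. So the sum has a bounded number of nonzero terms, and $\chi_i$ is Lipschitz. On the substrate path of every instanton, $\sum_{i,j}\chi_i(\sigma_{\cdot+j})=1$.

The sum over $i$ of the equivalents in Proposition 3.3 is equivalent to some
$$\lambda_n=C'n^\theta(\log n)^{\theta'}e^{-nA},\qquad C'>0.$$
These exponents satisfy the last assertions of the theorem.

*Step 2: The exponential law.* Assume first that $Z_0\in\mathcal X\cap\{V\le R_0\}$. Fix $t>0$ and set $t_n=t/\lambda_n$. Apply Proposition 2.7 with horizon $2t_n$. Let $\epsilon_n$ tend to zero so slowly that (i) also holds for $O_{\epsilon_n}$. For $j\ge L$, let $S^{(j)}$ equal $S_{j+\cdot}$ on $[-L,\infty)$ and $s^*$ before. Define
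$$\Xi_j=\mathbf 1\{Z_{j-L}\in O_{\epsilon_n},\ Z\text{ stays in }\mathcal X\}\sum_i\chi_i(S^{(j)}),\qquad\Xi=\sum_{L\le j\le t_n}\Xi_j.$$
The Markov property and Propositions 3.3 and 2.7(i) give
$$\mathbb E[\Xi]=\lambda_n\sum_{j\le t_n}\mathbb P(Z_j\in O_{\epsilon_n})+o(1)=\mathbb E[(\lambda_n\mathcal T)\wedge t]+o(1).$$

On the other hand, $\Xi$ is bounded. Fix $\epsilon\in(0,1)$. Outside an event of vanishing probability, the following holds.

- If $\mathcal T\le2t_n$, then $\sum_{j\ge L}\Xi_j=1+o(1)$, and the nonzero terms have $|j-t_*|\le C$. This follows from Proposition 2.7(ii) and Step 1.
- If $\Xi>0$, then $\mathcal T\le(1+\epsilon)t_n$. Indeed, $\Xi_j>0$ forces $S$ to stay near $s_{\rm in}$ after $j+C$, and Proposition 2.7(i) applies.

Therefore
$$\mathbb P\big(\lambda_n\mathcal T\le(1-\epsilon)t\big)-o(1)\le\mathbb E[\Xi]\le\mathbb P\big(\lambda_n\mathcal T\le(1+\epsilon)t\big)+o(1).$$
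Every limit point $\mathsf G$ of the distribution functions of $\lambda_n\mathcal T$ thus satisfies $\mathsf G(t)=\int_0^t(1-\mathsf G)$. So $\mathsf G(t)=1-e^{-t}$. In particular, $\lambda_n$ does not depend on the auxiliary choices.

*Step 3: Real time and moments.* We have $T_n=\int_0^{\mathcal T}\kappa(S)\,dt/D$. Proposition 2.7(i) gives $T_n=(\alpha/D)\mathcal T+o(1/\lambda_n)$ in probability. So $\Lambda_nT_n$ converges in law, with $\Lambda_n=D\lambda_n/\alpha$.

If $S_0<s_R$, the substrate reaches $s_R$ within a real time $O(s_R)$. We may take $s_R$ as small as we wish. The mass then changes by a factor close to one during this time, with probability tending to one. This covers all $S_0$.

For moments, let $t_n=1/\Lambda_n$ and work in real time. By Proposition 2.7(i), from any state with $V\le R_0$ the process dies or comes close to $z^*$ within a time $o(t_n)$, in probability. Hence $\mathbb P(T_n>t_n)\le e^{-1}+o(1)$, uniformly over these states. Set $\mathsf u_i=\mathbb P(T_n>it_n)$ and $\mathsf v_i=\mathbb E[V(Z_{it_n});T_n>it_n]$. By (2.5),
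$$\mathsf u_{i+1}\le(e^{-1}+o(1))\mathsf u_i+\mathsf v_i/R_0,\qquad\mathsf v_{i+1}\le s_{\rm in}\mathsf u_i+o(1)\mathsf v_i.$$
Since $e^{-1}+s_{\rm in}/R_0<1$, the sequence $\mathsf u_i$ decays geometrically, uniformly in large $n$. This gives the convergence of all moments. ∎

### 3.5. Proof of Theorem 1.3

We work in real time. Fix a small $\epsilon>0$. Proposition 2.7(i) and Markov's inequality for $V$ give the following fact:

$(\ast)$ Uniformly over initial laws with bounded mean of $V$, the expected time spent alive outside $O_\epsilon$ before $C/\Lambda_n$ is $o(1/\Lambda_n)$.

*Step 1: Existence.* We use a fixed point argument, as in Collet et al. (2013). Let $\mathsf P_t$ be the semigroup killed at extinction, and $\mathsf R=\int_0^\infty e^{-\Lambda_nt}\mathsf P_t\,dt$. This kernel preserves bounded continuous functions, by continuity of the flow and of the rates.

The laws $\Pi$ on non-extinct states with $\Pi(V)\le5s_{\rm in}$ and $\Pi(O_\epsilon)\ge1/2$ form a compact convex set. It is nonempty for large $n$, since $V(z^*)\le s_{\rm in}$. On this set, Theorem 1.2, (2.5) and $(\ast)$ give
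$$\Lambda_n\Pi\mathsf R1\ge\tfrac14-o(1),\qquad\Lambda_n\Pi\mathsf RV\le s_{\rm in}+o(1),\qquad\Lambda_n\Pi\mathsf R(O_\epsilon^c)=o(1).$$
So $\Pi\mapsto\Pi\mathsf R/\Pi\mathsf R1$ maps the set continuously into itself, and has a fixed point $\Pi$. For bounded $G$, the function $\varphi(t)=e^{-\Lambda_nt}\Pi\mathsf P_tG$ then satisfies $(\Pi\mathsf R1)\varphi(t)=\int_t^\infty\varphi$. It is thus exponential, with a rate independent of $G$. Hence $\Pi$ is a QSD.

*Step 2: Concentration.* Let $\Pi_n$ be a QSD with $\Pi_n(V)<\infty$ and extinction rate $\Lambda'_n$. By (d), from any non-extinct state the population reaches exactly $n$ cells with positive probability. From there it reaches $O_\epsilon$ with positive probability.

From $O_\epsilon$, Theorem 1.2 and $(\ast)$ show that the process is again in $O_\epsilon$ at some time in $[1/\Lambda_n,2/\Lambda_n]$, with probability at least $c$. Iterating gives $\Lambda'_n\le C\Lambda_n$.

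By (2.5), $e^{-\Lambda'_n}\Pi_n(V)\le s_{\rm in}+e^{-D}\Pi_n(V)$. So $\Pi_n(V)$ is bounded, and $(\ast)$ gives
$$\Pi_n(O_\epsilon^c)\int_0^{1/\Lambda_n}e^{-\Lambda'_nt}\,dt=o(1/\Lambda_n).$$
Hence $\Pi_n\to\delta_{z^*}$. Theorem 1.2 now yields $\Lambda'_n\sim\Lambda_n$.

*Step 3: Fluctuations.* Start from $\Pi_n$, and let $G$ be a bounded continuous function of the variable in the statement. By quasi-stationarity, the average of $G$ over the real time interval $\frac\alpha D[3L/4,L]$ has expectation $\Pi_n(G)+o(1)$.

By Proposition 2.7(iii), this average differs by $o(1)$, in probability, from the average over $[3L/4,L]$ in the clock of Section 2.1. By the observation after Lemma 3.1, the expectation of the latter converges to the Gaussian expectation. ∎

## 4. The mass-structured model

### 4.1. Verification of the assumptions

Item 1 of Assumptions 1.1 is clear, and item 3 holds with $m(x)=x$. Condition (d) holds because a cell that does not divide comes close to $M$ within a bounded time.

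Let $x_0=\mathsf ax_d$. Choose $t_0>0$ with $\phi_{2t_0}(x_0)\le x_d/2$, and let $\rho$ be uniform on $\mathsf I=[\phi_{t_0}(x_0),(1-\mathsf a)M]$. Then $\rho(g)>0$. The mass of the larger daughter lies in $\mathsf I$ and has a bounded density. This gives (b).

For (c), let $f=M_t1$, which is nondecreasing in $t$. Conditioning on the first division gives
$$f\le1+C\int_{x_0}^{(1-\mathsf a)M}f.$$
For $x\le\phi_{t_0}(x_0)$, no division occurs before time $t_0$, so $f(x)\le f(\phi_{t_0}x)$. The map $\phi_{t_0}$ sends $[x_0,\phi_{t_0}(x_0)]$ diffeomorphically into $\mathsf I$. Hence $f\le C\rho(f)$.

For (a), note that every $y\in(x_0,M)$ can be reached from $M$ by finitely many growth phases and divisions. The divisions can be taken at masses above $x_d$, with fractions in $(\mathsf a,1-\mathsf a)$. Indeed, repeated halving brings the mass below $x_d$. A division just above $x_d$ then gives a mass arbitrarily close to $x_0$, and growth does the rest.

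Perturb the division times and fractions slightly, forbid all other divisions, and use the last fraction as the integration variable. At some time $t_y$, we obtain a density bounded below near $y$, uniformly over initial masses near $M$. Cover $\mathsf I$ by finitely many such neighbourhoods. Precede each scenario by a period of length $t_1-t_y$ without division. For large $t_1$, this period brings every cell near $M$. This proves (a).

### 4.2. Discussion

**Remark 4.1 (The constant in the non-degenerate case).** The ordinary Laplace method turns (3.12) into $\sqrt n\,e^{-nA}$ times an integral of $\chi(\sigma^0_{\cdot+s})$ in $s$. Its density is constant, since the process is time-homogeneous and the proof is unchanged when $L$ is replaced by $L+s$. Near $\sigma^0$, no instanton has a substrate path off this curve, since Proposition 3.3 would give it a contribution of at least the same order. So the instantons have finitely many substrate paths up to translation. Summing over them gives
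$$C=\frac D\alpha\sum\Big(\frac K\pi\Big)^{k/2}(2\pi)^{(k-1)/2}\,\frac{\mathsf c(\zeta_0)\,|\Gamma\dot\sigma^0|}{\sqrt{\det'\nabla^2\mathcal A(\zeta_0)}}.$$
Here $\det'$ is the product of the nonzero eigenvalues, and $\mathsf c$ is the Gaussian expectation (3.11). Each term is independent of the choice of $K$ and $\Gamma$.

**Remark 4.2 (What is not covered).** Theorem 1.2 holds whether or not degenerate instantons exist, and we do not decide whether they occur for some parameters. We do not prove uniqueness of the QSD with finite mean in the mass-structured model. The proof uses the proportionality of the growth and division rates to $\mu(s)$, which makes the transport of the masses independent of the substrate after the time change. It also uses the monotonicity of $\mu$, so Haldane kinetics with two stable equilibria is not covered.
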